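\documentclass[11pt]{article}

\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}

\title{An elementary proof of the sharp asymptotics\\ for cancellative hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $C_t(n,r)$ for the largest size of a $t$-cancellative $r$-uniform hypergraph on $n$ vertices. Liu, Shangguan and Zhang showed that $C_{2(t-1)}(n,tk)=(1+o(1))\binom nk/\binom{tk-1}{k-1}$ whenever $t,k\ge2$ are fixed. Their lower bound depends on the theory of conflict-free hypergraph matchings, and their upper bound on a theorem of Kleitman. We give a short, self-contained proof whose only probabilistic tools are expectations and Markov's inequality. The lower bound comes from one random greedy process, guided by a random three-colouring of the $k$-sets. The upper bound comes from assigning each $k$-set to at most one edge.
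\end{abstract}

\section{Introduction}

A Tur\'an-type problem asks how many edges an $r$-uniform hypergraph (an \emph{$r$-graph}) on $n$ vertices can have if it avoids certain configurations; see \cite{Keevash} for a survey. When the answer is $o(n^r)$, its order of magnitude can often be found by a random choice followed by deletion, as in the work of Brown, Erd\H{o}s and S\'os \cite{BES}. The leading constant usually calls for much heavier tools. This paper concerns a problem in which the constant, too, can be reached by elementary means.

An $r$-graph is \emph{$t$-cancellative} if it has no $t+2$ distinct edges $A_1,\dots,A_t,B,C$ with
\[
A_1\cup\dots\cup A_t\cup B=A_1\cup\dots\cup A_t\cup C.
\]
The largest size of such an $r$-graph on $n$ vertices is denoted by $C_t(n,r)$.

\subsection{Cancellative $r$-graphs}

The problem for $t=1$ goes back to Erd\H{o}s and Katona \cite{Katona}. It reduces to Mantel's theorem when $r=2$, and Bollob\'as \cite{Bollobas} solved it for $r=3$. After work of K\"orner and Sinaimeri \cite{KS} on $t=2$, F\"uredi \cite{Furedi} proved that $C_2(n,2k)$ has order $n^k$ and is at most $\binom nk/\binom{2k-1}{k-1}$, and that this bound is asymptotically attained for $k=2$. Shangguan and Tamo \cite{ST} found that $C_{2(t-1)}(n,tk)$ has order $n^k$ for all $t,k\ge2$. Liu, Shangguan and Zhang then determined the constant. Our purpose is to give a simpler proof of their theorem.

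\begin{theorem}[\cite{LSZ}]\label{thm:main}
Fix integers $t,k\ge2$. As $n$ tends to infinity,
\[
C_{2(t-1)}(n,tk)=(1+o(1))\frac{\binom nk}{\binom{tk-1}{k-1}}.
\]
\end{theorem}

\paragraph{Proof ideas and relation to earlier work.}
The lower bound in \cite{LSZ} is built on two levels. A fixed sparse hypergraph is constructed first, and copies of it are then placed on a near-optimal packing that is both induced and locally sparse. That packing is obtained in \cite{LSZ-union} from the conflict-free matching theorem of Delcourt and Postle \cite{DP} and of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}.

We dispense with the fixed hypergraph, the packing and the matching theorem, and choose the edges directly. Almost all $k$-sets are coloured blue and the rest yellow or red. A blue set may lie in one edge, a yellow set in many, and a red set in none. Each edge has a distinguished vertex, its \emph{apex}, and its blue $k$-subsets are those through the apex. The delicate case for cancellativity is a pair of edges with exactly $k$ common vertices. We handle it by one rule: in the union of the two edges, every $k$-set through the apex of the later edge must be red, unless it lies inside that edge. A typical new edge shares $k$-sets with boundedly many old ones, so the rule costs only a constant factor in the probability of acceptance. This is harmless, because a rejected edge uses up nothing. The process therefore continues until nearly all blue sets are used.

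For the upper bound, \cite{LSZ} treats the $k$-sets of degree one and those of larger degree separately, and relates them through Kleitman's theorem \cite{Kleitman} and a double count. We put both kinds into one definition, after which a single averaging step suffices.

\paragraph{Related work.}
Theorem~\ref{thm:main} first appeared in \cite{LSZ-old}. The paper \cite{LSZ} also contains separate results on locally thin hypergraphs, which we do not discuss.

Several of our ingredients are borrowed. Edges whose $k$-subsets through one vertex are private occur in the work of Erd\H{o}s, Frankl and F\"uredi \cite{EFF} on cover-free families, and again in \cite{Furedi,LSZ}. A random two-colouring of the $k$-sets is used in \cite{LSZ-old,LSZ-union} to make a packing induced in the sense of Frankl and F\"uredi \cite{FF}. Choosing edges in rounds is R\"odl's idea \cite{Rodl}, and analysing a greedy packing through its local structure follows Spencer \cite{Spencer}; see also R\"odl and Thoma \cite{RT}. The vertex count in Lemma~\ref{lem:canc} and the covering step in Claim~\ref{cl:once} adapt arguments from \cite{ST,LSZ}, and the averaging in Claim~\ref{cl:many} is the own-subset method of \cite{EFF}. What we add is the three-colour process with its analysis, and the assignment used for the upper bound. No result from these papers is assumed below.

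\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation and records a deletion lemma. Section~\ref{sec:proof} proves the two bounds in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $t,k\ge2$ are fixed, $n$ is large, the vertex set is $[n]=\{1,\dots,n\}$, and
\[
r:=tk,\qquad b:=\binom{r-1}{k-1},\qquad c:=\binom rk=tb.
\]
We identify a hypergraph with its set of edges, and put $B\Delta C=(B\setminus C)\cup(C\setminus B)$. An $r$-graph fails to be $2(t-1)$-cancellative exactly when it has distinct edges $A_1,\dots,A_{2t-2},B,C$ with
\begin{equation}\label{eq:cover}
B\Delta C\subseteq A_1\cup\dots\cup A_{2t-2}.
\end{equation}

\begin{definition}
An $r$-graph is \emph{sparse} if, for each $2\le\ell\le2t$, any $\ell$ distinct edges together contain at least $\ell(r-k)+k$ vertices.
\end{definition}

The usual deletion argument \cite{BES} shows that sparseness is cheap.

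\begin{lemma}\label{lem:delete}
Let $K$ be a constant. Suppose that, for each $2\le\ell\le2t$, a random $r$-graph $\cH$ on $[n]$ contains any $\ell$ given distinct $r$-sets with probability at most $(Kn^{k-r})^\ell$. Then some outcome of $\cH$ has a sparse subhypergraph with at least $\E|\cH|-O(n^{k-1})$ edges.
\end{lemma}

\begin{proof}
There are $O(n^{\ell(r-k)+k-1})$ families of $\ell$ distinct $r$-sets with fewer than $\ell(r-k)+k$ vertices in total. Summing over $2\le\ell\le2t$, the expected number of such families in $\cH$ is $O(n^{k-1})$. Delete an edge from each.
\end{proof}

\section{Cancellative hypergraphs}\label{sec:proof}

\subsection{The lower bound}

Fix $0<\epsilon<1/3$. We shall prove that
\begin{equation}\label{eq:lower}
C_{2(t-1)}(n,tk)\ge(1-3\epsilon)\binom nk\Big/b-O(n^{k-1}).
\end{equation}
The construction runs for $R$ rounds, where the constant $R=R(t,k,\epsilon)$ is chosen at the end. Constants in $O(\cdot)$ may depend on $t,k,\epsilon$ and $R$.

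\begin{construction}\label{con}
Colour the $k$-subsets of $[n]$ independently: red with probability $\epsilon$, yellow with probability $\epsilon$, and blue with probability $1-2\epsilon$. Given an $r$-set $F$ and an \emph{apex} $u\in F$, say that $(F,u)$ \emph{fits} an $r$-graph $\cH$ if the following hold.
\begin{itemize}
\item[(F1)] The $k$-subsets of $F$ containing $u$ are blue and lie in no edge of $\cH$. The other $k$-subsets of $F$ are yellow.
\item[(F2)] For each $F'\in\cH$ with $|F\cap F'|\ge k$, every $k$-set $S$ with $u\in S\subseteq F\cup F'$ and $S\not\subseteq F$ is red.
\end{itemize}
A \emph{candidate of round $i$} is a triple $(F,u,i)$ with $F$ and $u$ as above and $i\in[R]$. Its vertices are those of $F$. Two distinct candidates are \emph{adjacent} if they share at least $k$ vertices. Independently of the colours and of one another, candidates become \emph{proposals} with probability $p:=n^{k-r}$.

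Start with $\cH_0=\emptyset$. For $i=1,\dots,R$, \emph{accept} a proposal $(F,u,i)$ if $(F,u)$ fits $\cH_{i-1}$ and no adjacent candidate of round $i$ is a proposal. Form $\cH_i$ by adding the sets $F$ of the accepted proposals to $\cH_{i-1}$.
\end{construction}

No set $F$ is accepted twice: adjacency prevents this within a round, and (F1) prevents it across rounds. In each round, a $k$-set lies in at most $rn^{r-k}=r/p$ candidates, so a candidate is adjacent to at most $cr/p$ candidates.

We first check that the construction has the required structure.

\begin{lemma}\label{lem:canc}
Every outcome of Construction~\ref{con} has the following properties.
\begin{itemize}
\item[(i)] Each edge of $\cH_R$ has exactly $b$ blue $k$-subsets and no red one, and no blue set lies in two edges.
\item[(ii)] Every sparse subhypergraph of $\cH_R$ is $2(t-1)$-cancellative.
\end{itemize}
\end{lemma}

\begin{proof}
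Two edges with a common $k$-subset were accepted in different rounds, and (F1) for the later one makes that subset yellow. The rest of (i) is immediate from (F1).

For (ii), suppose that distinct edges of a sparse subhypergraph satisfy \eqref{eq:cover}. Together they contain at most $(2t-2)r+|B\cap C|$ vertices, while sparseness requires at least $2t(r-k)+k=(2t-2)r+k$. So $|B\cap C|\ge k$, and sparseness with $\ell=2$ gives $|B\cap C|=k$. Sparseness with $\ell=3$ now gives $|A_j\cap(B\cup C)|\le k$ for every $j$. Since $|B\Delta C|=(2t-2)k$, the covering \eqref{eq:cover} forces each $A_j\cap(B\cup C)$ to have exactly $k$ elements.

By symmetry, assume that $B$ was accepted in a later round than $C$, with apex $u$. The $k$-set $B\cap C$ avoids $u$ by (F1), so $u\in B\Delta C$ and $u\in A_j$ for some $j$. Consider the $k$-set $S=A_j\cap(B\cup C)$, which contains $u$. If $S\subseteq B$, then $S$ is blue and lies in two edges. Otherwise $S$ is red by (F2) and lies in $A_j$. Both cases contradict (i).
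\end{proof}

It remains to count edges. The distribution of the process is invariant under permutations of $[n]$, so
\[
q_i:=\Pr[\,T\text{ is blue and lies in no edge of }\cH_i\,]
\]
is the same for all $k$-sets $T$. Lemma~\ref{lem:canc}(i) gives
\begin{equation}\label{eq:count}
b\cdot\E|\cH_i|=(1-2\epsilon-q_i)\binom nk.
\end{equation}
We must show that $q_i$ becomes small. For this we use the fact that the fate of a $k$-set is decided locally.

Distances below are measured in the adjacency graph on the proposals. For a $k$-set $T$, let $\cC(T)$ be the set of proposals at distance at most $R$ from some proposal containing $T$. Let $W(T)$ consist of $T$ and all vertices of these proposals. The \emph{view} from $T$ is $\cC(T)$ together with the colours of all $k$-subsets of $W(T)$.

\begin{lemma}\label{lem:view}
Let $T$ be a $k$-set.
\begin{itemize}
\item[(i)] The view from $T$ determines the colour of $T$ and, for each $i\le R$, the edges of $\cH_i$ containing $T$. These edges lie in $W(T)$.
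\item[(ii)] Let $\omega$ be a possible view from $T$, with vertex set $W$. The event that the view equals $\omega$ says exactly that the $k$-subsets of $W$ have prescribed colours, that certain candidates inside $W$ are proposals, and that certain candidates with at least $k$ vertices in $W$ are not.
\item[(iii)] Each vertex outside $T$ belongs to $W(T)$ with probability $O(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) To decide on a proposal $P$, we need only its adjacent proposals, the decisions on those from earlier rounds, and the colours inside the union of $P$ and its neighbours. By induction on $i$, the decision on a proposal of round $i$ is determined by the proposals within distance $i$ of it and the colours inside their union.

(ii) Let $\cC$ be the set of proposals in $\omega$. The \emph{depth} of a member is its distance, within $\cC$, from the members containing $T$. Then $\cC(T)=\cC$ if and only if all members of $\cC$ are proposals, and no other proposal contains $T$ or is adjacent to a member of depth less than $R$.

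(iii) The expected number of paths $P_0,\dots,P_\ell$ of distinct proposals with $P_0$ containing $T$ is at most $(Rcr/p)^{\ell+1}p^{\ell+1}$. Summing over $\ell\le R$ gives $\E|W(T)|=O(1)$. By symmetry, all vertices outside $T$ are equally likely to lie in $W(T)$.
\end{proof}

The next lemma is the main estimate. It is essential that $\gamma$ does not depend on the number of rounds.

\begin{lemma}\label{lem:fit}
There is $\gamma>0$, depending only on $t,k,\epsilon$, such that for every $0\le i\le R$, every $r$-set $F$ and every $u\in F$,
\[
\Pr[\,(F,u)\text{ fits }\cH_i\,]\ge\gamma q_i^{\,b}-O(1/n).
\]
\end{lemma}

\begin{proof}
Put $D:=2t/\epsilon$ and $L:=cD\binom{2r}k$, and list the $k$-subsets of $F$ as $T_1,\dots,T_c$. Call a view from $T_j$ \emph{good} if it shows that
\begin{itemize}
\item $T_j$ is blue and lies in no edge of $\cH_i$, in the case $u\in T_j$;
\item $T_j$ is yellow and lies in at most $D$ edges of $\cH_i$, in the case $u\notin T_j$.
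\end{itemize}
In the first case the view is good with probability $q_i$. By symmetry and \eqref{eq:count}, the expected number of edges of $\cH_i$ containing $T_j$ is $c\,\E|\cH_i|/\binom nk\le t$. Hence in the second case, by Markov's inequality, the view is good with probability at least $\epsilon-t/D=\epsilon/2$.

Consider tuples $\omega=(\omega_1,\dots,\omega_c)$, where $\omega_j$ is a possible view from $T_j$, with vertex set $W_j$. Give them the product distribution
\[
\mu(\omega):=\prod_{j=1}^c\Pr[\,\text{the view from }T_j\text{ is }\omega_j\,].
\]
Call $\omega$ \emph{separated} if the sets $F,\ W_1\setminus T_1,\ \dots,\ W_c\setminus T_c$ are pairwise disjoint. Under $\mu$, Lemma~\ref{lem:view}(iii) shows that a given vertex of $F\setminus T_j$ lies in $W_j$ with probability $O(1/n)$, and that a given vertex outside $F$ lies in two of the $W_j$ with probability $O(1/n^2)$. Thus $\omega$ is separated with probability $1-O(1/n)$. The set $\Omega$ of separated tuples of good views therefore satisfies
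\begin{equation}\label{eq:mu}
\mu(\Omega)\ge q_i^{\,b}(\epsilon/2)^{c-b}-O(1/n).
\end{equation}

Fix $\omega\in\Omega$. An edge $F'\in\cH_i$ with $|F\cap F'|\ge k$ contains some $T_j$, so $\omega$ specifies all such edges. Since the views are good, there are at most $cD$ of them, and each contains a $T_j$ with $u\notin T_j$. So $\omega$ specifies the family $\cS$ of $k$-sets that (F2) requires to be red, and $|\cS|\le L$.

No member $S$ of $\cS$ lies inside any of $W_1,\dots,W_c$. Indeed, $S\subseteq F\cup F'\subseteq F\cup W_j$ for some $j$ with $u\notin T_j$. Then $S$ contains $u$, which is not in $W_j$. It also contains a vertex of $W_j\setminus F$, which is in no $W_{j'}$ with $j'\ne j$.

Let $E_\omega$ be the event, in the actual process, that the view from $T_j$ is $\omega_j$ for every $j$ and that all members of $\cS$ are red. By Lemma~\ref{lem:view}(ii), this is a list of prescribed values for independent random choices. For $j\ne j'$ we have $|W_j\cap W_{j'}|=|T_j\cap T_{j'}|<k$. Hence no colour is prescribed twice, and a candidate that one view requires to be a proposal is not mentioned by another. The only possible overlap is that several views require the same candidate not to be a proposal. Such a candidate contributes one factor $1-p$ to $\Pr[E_\omega]$, but several to $\mu(\omega)$. Therefore
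\[
\Pr[E_\omega]\ge\epsilon^{|\cS|}\mu(\omega)\ge\epsilon^L\mu(\omega).
\]
The events $E_\omega$ with $\omega\in\Omega$ are pairwise disjoint, and each implies that $(F,u)$ fits $\cH_i$. Summing and using \eqref{eq:mu} proves the lemma with $\gamma=\epsilon^L(\epsilon/2)^{c-b}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $\delta:=\frac12\gamma\epsilon^b\,4^{-cr}r^{-r}$, fix an integer $R>1/\delta$, and let $n$ be large. Suppose that $q_i\ge\epsilon$ for some $i<R$. A candidate $(F,u,i+1)$ is accepted when three independent events occur:
\begin{itemize}
\item it is a proposal, which has probability $p$;
\item no adjacent candidate of its round is a proposal, which has probability at least $(1-p)^{cr/p}\ge4^{-cr}$;
\item $(F,u)$ fits $\cH_i$, which has probability at least $\frac12\gamma\epsilon^b$ by Lemma~\ref{lem:fit}.
\end{itemize}
The round has $r\binom nr\ge(n/r)^r$ candidates, so $\E|\cH_{i+1}|-\E|\cH_i|\ge\delta n^k$. This cannot hold for every $i<R$, since $R\delta>1$ and $\E|\cH_R|\le n^k$ by \eqref{eq:count}. Thus $q_i<\epsilon$ for some $i<R$, and \eqref{eq:count} gives
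\[
\E|\cH_R|\ge\E|\cH_i|\ge(1-3\epsilon)\binom nk\Big/b.
\]
Every edge of $\cH_R$ comes from a proposal, so any $\ell$ distinct $r$-sets all belong to $\cH_R$ with probability at most $(rRp)^\ell$. Lemma~\ref{lem:delete} yields a sparse subhypergraph with at least $\E|\cH_R|-O(n^{k-1})$ edges, and it is $2(t-1)$-cancellative by Lemma~\ref{lem:canc}(ii). This proves \eqref{eq:lower}. As $\epsilon$ was arbitrary, the lower bound follows.
\end{proof}

\subsection{The upper bound}

We show that a $2(t-1)$-cancellative $r$-graph $\cH$ on $[n]$ with at least $2t$ edges has at most $\binom nk/b$ edges. In such an $r$-graph, the symmetric difference of two distinct edges cannot be covered by $2t-2$ or fewer other edges, since a smaller cover could be padded to give \eqref{eq:cover}.

Say that an edge $F$ \emph{controls} a $k$-set $T\subseteq F$ if at least one of the following holds:
\begin{itemize}
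\item[(a)] $F$ is the only edge containing $T$;
\item[(b)] $F\setminus T$ is covered by at most $t-1$ edges other than $F$.
\end{itemize}

\begin{claim}\label{cl:once}
No $k$-set is controlled by two edges.
\end{claim}

\begin{proof}
If distinct edges $B$ and $C$ control $T$, then both satisfy (b). So $B\setminus C\subseteq B\setminus T$ is covered by at most $t-1$ edges other than $B$. We may drop $C$ from this cover, as it misses $B\setminus C$. The same applies to $C\setminus B$. Hence $B\Delta C$ is covered by at most $2t-2$ edges other than $B$ and $C$, which is impossible.
\end{proof}

\begin{claim}\label{cl:many}
Every edge controls at least $b$ of its $k$-subsets.
\end{claim}

\begin{proof}
Split an edge $F$ into $t$ disjoint $k$-sets. If some part lies in no other edge, then $F$ controls it by (a). Otherwise $F$ controls every part by (b). So each partition has a controlled part. In a uniformly random partition, each of the $t$ parts is a uniformly random $k$-subset of $F$. Hence $F$ controls at least $c/t=b$ sets.
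\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The two claims give $b|\cH|\le\binom nk$. Therefore
\[
C_{2(t-1)}(n,tk)\le\max\left\{2t-1,\ \binom nk\Big/\binom{tk-1}{k-1}\right\}.\qedhere
\]
\end{proof}

\end{document}
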